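\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Res}{\mathbf R}
\newcommand{\U}{\mathcal U}
\newcommand{\Q}{\mathcal Q}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Obstacle scattering with tangencies]{Resonances and zeta functions for obstacle scattering\\ in the presence of grazing trajectories}
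\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the billiard flow outside finitely many disjoint strictly convex obstacles in $\R^n$, $n\ge2$. Delarue, Sch\"utte and Weich showed that if no trapped trajectory is tangent to an obstacle, then the resolvent of the flow, restricted to a small neighborhood of the trapped set, continues meromorphically to $\C$. We extend this to test functions supported anywhere in phase space, provided that the half-trapped trajectories issuing from their supports have at most one tangency. Under the no-eclipse condition this proviso is automatic. We then prove that the hypothesis on the trapped set cannot be removed. In every dimension there are three equal balls for which neither the resolvent nor the weighted zeta function continues meromorphically to $\C$. The continuation breaks down within a factor arbitrarily close to $1$ of the half-plane of convergence.
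\end{abstract}

\maketitle

\section{Introduction}

A particle scattered by several convex obstacles may follow the trapped set for a long time before it escapes. The statistics of this process are encoded in the Ruelle--Pollicott resonances, which are the poles of a meromorphically continued resolvent. For smooth open hyperbolic flows the continuation is due to Dyatlov and Guillarmou \cite{DG}.

A billiard flow fails to be smooth in two ways. It jumps at each reflection, and it has square root singularities along trajectories that are tangent to an obstacle. Delarue, Sch\"utte and Weich \cite{DSW} removed the jumps by means of a smooth model. They avoided the tangencies by working close to a trapped set that contains none. Later work on zeta functions of open billiards \cite{Cha,CP,Pet} stays within this setting. The present article examines what happens when tangencies take part in the dynamics.

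Let $\Omega\subset\R^n$, $n\ge2$, be a finite union of disjoint compact convex obstacles whose boundaries are smooth with positive definite second fundamental form. Let $\varphi_t$ be the billiard flow on $M=S(\R^n\setminus\mathring\Omega)$, where a trajectory continues straight on at a tangency. The \emph{trapped set} $K$ consists of the points with bounded trajectory. The \emph{no-grazing condition} requires that no trajectory in $K$ has a tangency. It follows from the \emph{no-eclipse condition}, which says that no obstacle meets the convex hull of two others. For $\re\lambda\gg0$ put
\begin{equation}\label{eq:RZ}
\langle\Res(\lambda)f,g\rangle:=\int_0^\infty e^{-\lambda t}\int_M (f\circ\varphi_{-t})\,g\,dz\,dt,\qquad
Z(\lambda):=\sum_\gamma\frac{T_\gamma^\#e^{-\lambda T_\gamma}}{|\det(\mathrm{id}-\mathcal P_\gamma)|}.
\end{equation}
Here $dz$ is the Liouville measure. The sum runs over the closed trajectories without tangency, and $T_\gamma$, $T_\gamma^\#$, $\mathcal P_\gamma$ denote the period, the primitive period and the linearized Poincar\'e map. For $U\subset M$ we write $\Res_U(\lambda)$ for the variant in which trajectories are followed only until they leave $U$.

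Assuming the no-grazing condition, \cite[Theorems 1.1 and 5.8]{DSW} continue $Z$ and $\langle\Res_U(\lambda)f,g\rangle$ meromorphically to $\C$. There $U$ is a small neighborhood of $K$, and $f,g$ are supported in $U$ and compatible with the reflections to infinite order. Our first result removes the localization and the compatibility.

\begin{theorem}\label{thm:global}
Assume the no-grazing condition and let $f,g\in C_c^\infty(M)$ be smooth up to the boundary. Suppose that every bounded forward half-trajectory starting in $\supp f$, and every bounded backward half-trajectory starting in $\supp g$, has at most one tangency. Then $\langle\Res(\lambda)f,g\rangle$ continues meromorphically to $\C$, and its poles are Ruelle--Pollicott resonances in the sense of \cite{DSW}. Under the no-eclipse condition this applies to all $f,g\in C_c^\infty(M)$.
\end{theorem}

The statement one would like best is that the continuation holds for arbitrary strictly convex obstacles. Our second result shows that this is false. Let $e_1,\dots,e_n$ be the standard basis and consider three balls of radius $r$,
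\begin{equation}\label{eq:balls}
\Omega_1,\ \Omega_2,\ \Omega_0\quad\text{with centers}\quad -e_1,\ \ e_1,\ \ o:=(r+c)e_2,\qquad c\in I:=\big[\tfrac38r^2,\tfrac58r^2\big].
\end{equation}
The points $z_\pm:=(e_1/2,\pm e_1)$ lie on the closed trajectory that runs along the first axis. Put
\[
\chi:=\tfrac{n-1}2\log\tfrac1r.
\]
To leading order, $\chi$ is the rate at which this trajectory expands unstable volume.

\begin{theorem}\label{thm:failure}
Let $n\ge2$ and $0<\eta<1$. For every sufficiently small $r>0$ there is a Cantor set $E\subset I$ with the following property. Let $F_c(\lambda)$ be either $Z(\lambda)$ or $\langle\Res(\lambda)f,g\rangle$ for the obstacles \eqref{eq:balls}. Here $f,g\ge0$ are smooth, are supported within distance $r^3/2$ of $z_+$ and $z_-$ respectively, and satisfy $f(z_+)g(z_-)>0$. Then:
\begin{enumerate}
\item[i)] For all $c\in I$ the function $F_c$ is holomorphic on $\{\re\lambda>-(1-\eta)\chi\}$.
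\item[ii)] For all $c$ in a residual subset of $E$ it has no meromorphic continuation to the disc $\mathbb D:=\{|\lambda|<(1+\eta)\chi\}$. It does not even continue holomorphically to the complement in $\mathbb D$ of a relatively closed polar set.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:failure}
In every dimension $n\ge2$ there are three disjoint equal balls such that $Z$ has no meromorphic continuation to $\C$, and such that every open neighborhood $U$ of $K$ admits $f,g\in C_c^\infty(U\setminus\partial M)$ for which $\langle\Res_U(\lambda)f,g\rangle$ has none.
\end{cor}

The number three is minimal, because two obstacles always satisfy the no-eclipse condition. Remark~\ref{rem:open} lists what these results leave undecided.

To prove Theorem~\ref{thm:global} we transport $f$ and $g$ to the vicinity of $K$ and show that one tangency creates only singularities which the local resolvent of \cite{DG,DSW} can handle (Section~\ref{sec:global}). Pairing such a resolvent with conormal distributions is an idea used by Dang and Rivi\`ere \cite{DR} for Poincar\'e series. We locate the singularities with the monotone quadratic form of Wojtkowski \cite{Woj}.

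For Theorem~\ref{thm:failure} we compare nearby parameters (Sections~\ref{sec:balls} and~\ref{sec:failure}). As $c$ increases, trajectories are created but never destroyed. We find pairs $c<c'$ for which the new trajectories carry far more weight near $\lambda=-\chi$ than near $\lambda=0$. By the two-constants theorem this excludes a continuation past $-\chi$ that is bounded uniformly in $c$. Baire's theorem, a classical source of non-continuable functions, then removes the uniformity.

There are several related results on systems with singularities. Dahlqvist \cite{Dah1} found natural boundaries for zeta functions of tent maps, and argued heuristically that the absence of a finite symbolic dynamics should produce them for billiards too \cite{Dah2}. Lower bounds for the essential spectrum caused by discontinuities were proved for interval and surface maps in \cite{BCJ,BCC}. On the positive side, Baladi, Demers and Liverani \cite{BDL} continued the resolvent of a finite horizon Sinai billiard to a strip, and Kangabire \cite{Kan} proved a trace formula near a closed trajectory with one tangency. We know of no earlier proof that the continuation to $\C$ can fail for a dispersing billiard.

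\section{Geometric setup}

We identify each incoming vector in $\partial M$ with its reflection, and neighborhoods of $K$ are understood in this quotient. On it $\varphi_t$ is a continuous flow preserving $dz$. We refer to \cite{CM} and \cite[Appendix A]{CP} for this and for the formulas describing how wave fronts are reflected.

\subsection{The trapped set}
The following lemma does not use the no-grazing condition.

\begin{lem}\label{lem:return}
The set $K$ is compact, and bounded half-trajectories converge to $K$. Every open neighborhood $U$ of $K$ contains an open neighborhood $U'$ of $K$ such that all trajectory segments with both endpoints in $U'$ stay in $U$. In particular $\langle\Res_U(\lambda)f,g\rangle=\langle\Res(\lambda)f,g\rangle$ if $f,g$ are supported in $U'$.
\end{lem}

\begin{proof}
A trajectory that leaves a ball containing $\Omega$ never returns to it. Together with the continuity of the flow this gives the first sentence. Suppose that points $z_j\notin U$ lie on segments whose endpoints tend to $K$. We may assume $z_j\to z\notin U$. If the time from $z_j$ to one of the endpoints is bounded along a subsequence, then $z\in K$ by continuity. Otherwise the trajectory of $z$ is bounded, so again $z\in K$. This is a contradiction.
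\end{proof}

\subsection{Invariant cones in the cotangent bundle}
Remove from the quotient the vectors tangent to $\partial\Omega$. By \cite[Section 4]{DSW} the result is a smooth manifold $\mathcal M$, with the usual smooth structure on the interior of $M$, on which the flow is smooth until it meets a tangency. We write $\xi(t)$ for the lifted flow on $T^*\mathcal M$.

Over an interior point $(x,v)$ write $\xi=\xi_x\cdot dx+\xi_v\cdot dv$ with $\xi_v\perp v$, and put
\[
\Q(\xi):=-\xi_x\cdot\xi_v .
\]
Let $\xi_x^\perp$ be the part of $\xi_x$ orthogonal to $v$. Free motion replaces $\xi_v$ by $\xi_v-t\xi_x^\perp$, so it increases $\Q$ by $t|\xi^\perp_x|^2$. A reflection acts on transversal variations by $(\delta x,\delta v)\mapsto(R\delta x,R\delta v+\Theta R\delta x)$, where $R$ is an isometry and $\Theta\ge0$ is symmetric. The dual action is $(\xi_x^\perp,\xi_v)\mapsto(R\xi_x^\perp-\Theta R\xi_v,R\xi_v)$, which increases $\Q$ by $\Theta R\xi_v\cdot R\xi_v$. Hence $\Q(\xi(t))$ is non-decreasing.

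For any $\xi\in T^*\mathcal M$ let $\Q^\pm(\xi):=\lim_{t\to0\pm}\Q(\xi(t))$. Then $\Q^-\le\Q^+$, the function $\Q^-$ is lower semicontinuous, and $\Q^+$ is upper semicontinuous. Therefore
\[
V_+:=\{\Q^->0\},\qquad V_-:=\{\Q^+<0\}
\]
are disjoint open cones, symmetric under $\xi\mapsto-\xi$. The cone $V_+$ is invariant in forward time and $V_-$ in backward time. The time reversal $(x,v)\mapsto(x,-v)$ exchanges them.

\section{Meromorphic continuation of the global resolvent}\label{sec:global}

In this section we assume the no-grazing condition.

\subsection{The resolvent near the trapped set}
We use the following result, which is \cite[Theorem 5.3]{DSW} together with the description of $E^*_\pm$ in \cite[Lemma 1.10]{DG}.

\begin{theorem}\label{thm:local}
There is an open neighborhood $\U$ of $K$ with compact closure in $\mathcal M$ such that $\Res_{\overline\U}(\lambda):C_c^\infty(\U)\to\mathcal D'(\U)$ continues meromorphically to $\C$. Its poles are the Ruelle--Pollicott resonances. If $\lambda$ is not a pole, then
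\begin{equation}\label{eq:WF}
\WF'(\Res_{\overline\U}(\lambda))\subset\{(\xi(t),\xi)\,|\,t\ge0\}\cup(E_+^*\times E_-^*).
\end{equation}
Every $\xi\in E^*_\mp$ lies over a point that stays in $\overline\U$ for $\pm t\ge0$, and $\xi(t)\to0$ as $t\to\pm\infty$.
\end{theorem}

Since $\Q$ is monotone along the flow, the last sentence implies
\begin{equation}\label{eq:disjoint}
E_-^*\cap V_+=\emptyset,\qquad E_+^*\cap V_-=\emptyset.
\end{equation}
The next lemma lets us use \eqref{eq:WF} without any uniformity in $\lambda$. It is proved in Appendix~\ref{app:hartogs}.

\begin{lem}\label{lem:hartogs}
Let $k_\lambda$ be a meromorphic family of distributions on a manifold which is smooth whenever $\lambda$ is not a pole. Then it is meromorphic with values in $C^\infty$, with the same poles.
\end{lem}

\begin{prop}\label{prop:pairing}
Let $u_\pm\in L^2$ have compact support in $\U$ and $\WF(u_\pm)\subset V_\pm$. Then $\langle\Res_{\overline\U}(\lambda)u_+,u_-\rangle$ continues meromorphically from $\re\lambda>0$ to $\C$, with poles among the resonances.
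\end{prop}

\begin{proof}
Choose pseudodifferential operators $A_\pm$ of order $0$ with compactly supported kernels such that $\WF'(A_\pm)\subset V_\pm$ and $w_\pm:=u_\pm-A_\pm u_\pm\in C_c^\infty(\U)$. For $\re\lambda>0$ the operator $\mathbf S:=\Res_{\overline\U}(\lambda)$ is bounded on $L^2$, and
\[
\langle\mathbf Su_+,u_-\rangle=\langle A_-^t\mathbf SA_+u_+,u_-\rangle+\langle A_-^t\mathbf Sw_+,u_-\rangle+\langle u_+,A_+^t\mathbf S^tw_-\rangle+\langle\mathbf Sw_+,w_-\rangle.
\]
No pair $(\xi(t),\xi)$ with $t\ge0$ lies in $V_-\times V_+$. By \eqref{eq:WF}, \eqref{eq:disjoint} and the calculus of wavefront sets \cite[Section 8.2]{Hor1}, the kernel of $A_-^t\mathbf SA_+$ and the distributions $A_-^t\mathbf Sw_+$ and $A_+^t\mathbf S^tw_-$ are therefore smooth for every $\lambda$ that is not a resonance. By Lemma~\ref{lem:hartogs} they are meromorphic in $C^\infty$. So all four terms are meromorphic.
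\end{proof}

\subsection{The singularity created by one tangency}
Let $U'\subset\U$ be the neighborhood that Lemma~\ref{lem:return} associates with $\U$.

\begin{lem}\label{lem:tangency}
Suppose that the forward half-trajectory of $z\in M$ is bounded and has at most one tangency. Then there are $T,\eps>0$ and a neighborhood $O$ of $z$ in $M$ such that for all $f\in C_c^\infty(O)$ and $\psi\in C_c^\infty((0,\eps))$ the bounded function
\[
u_+:=\int\psi(s)\,f\circ\varphi_{-T-s}\,ds
\]
has compact support in $U'$ and satisfies $\WF(u_+)\subset V_+$.
\end{lem}

\begin{proof}
Let $t_0\ge0$ be the time of the tangency, or $t_0=0$ if there is none. Choose $t_1>t_0$ before the next contact with $\Omega$, and $T>t_1$ with $\varphi_T(z)\in U'$. For small $O$ and $\eps$ the support condition holds. Near $\varphi_{t_1}(z)$ the map $\varphi_{T-t_1}$ is a diffeomorphism into $\mathcal M$, and it preserves $V_+$. So it suffices to bound the wavefront set of $u:=\int\psi(s)f\circ\varphi_{-t_1-s}\,ds$ near the interior point $\varphi_{t_1}(z)$.

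Split this integral at the reflection times of the backward trajectory. On each piece the integrand is $\psi$ times the value of $f$ along a straight segment. Transversal reflections depend smoothly on the incoming segment. If there is no tangency, it follows that $u$ is smooth.

Otherwise let $\varrho$ be a defining function of the obstacle in question, negative inside it, and put
\[
\delta(x,v):=-\min_s\varrho(x-sv),\qquad s\text{ near }t_1-t_0.
\]
The minimum is non-degenerate, so $\delta$ and the minimizing time $s_0>0$ are smooth. On $\{\delta=0\}$ we have $\nabla\varrho\perp v$ at the point $x-s_0v$, and
\begin{equation}\label{eq:ddelta}
d\delta=-\nabla\varrho\cdot(dx-s_0\,dv),\qquad\Q(d\delta)=s_0|\nabla\varrho|^2>0.
\end{equation}
Use local coordinates $(\delta,y)$. For $\delta\le0$ the backward trajectory is not deflected by this obstacle, and $u$ is smooth up to $\delta=0$. For $\delta\ge0$ the Morse lemma with parameters shows that the time of the reflection is a smooth function of $(\sqrt\delta,y)$. The same then holds for the reflected segment, for all earlier segments, and hence for $u$.

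Thus $u$ is smooth off $\{\delta=0\}$, and all derivatives $\partial_y^\alpha u$ are bounded. Consequently $\WF(u)$ lies in the conormal bundle of $\{\delta=0\}$, which is contained in $V_+$ by \eqref{eq:ddelta}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}
By a partition of unity we may assume that $f$ and $g$ are supported in arbitrarily small neighborhoods of points $z$ and $z'$ of their original supports. Suppose that the forward half-trajectory of $z$ or the backward half-trajectory of $z'$ is unbounded. Then $t\mapsto\int(f\circ\varphi_{-t})g\,dz$ vanishes for large $t$, and its Laplace transform is entire.

In the remaining case Lemma~\ref{lem:tangency} and its time reversal provide $u_+$ and $u_-=\int\psi(s)\,g\circ\varphi_{T'+s}\,ds$, supported in $U'$ and with $\WF(u_\pm)\subset V_\pm$. By Lemma~\ref{lem:return} and a shift of the time variable,
\[
\langle\Res_{\overline\U}(\lambda)u_+,u_-\rangle=e^{\lambda(T+T')}\Big(\int\psi(s)e^{\lambda s}ds\Big)^2\langle\Res(\lambda)f,g\rangle+\text{an entire function}.
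\]
For any given $\lambda$ we can choose $\psi$ so that the integral is non-zero. Proposition~\ref{prop:pairing} now gives the continuation and the location of the poles.

Finally, suppose that a bounded half-trajectory has two tangencies. The second one lies on a straight segment joining two other obstacles. This is impossible under the no-eclipse condition.\qed

\begin{remark}
By Lemma~\ref{lem:return}, a bounded half-trajectory that starts close to $K$ stays close to $K$, and so has no tangency. Hence Theorem~\ref{thm:global} applies to all $f,g$ supported near $K$, which is the situation of \cite[Theorem 1.1]{DSW}.
\end{remark}

\section{Construction of the three-ball family}\label{sec:balls}

From now on the obstacles are given by \eqref{eq:balls} and $r$ is small. The constants $C$ and $O(\cdot)$ depend only on $n$. Constants $C_*$ may also depend on $r,f,g$ and on a compact set containing $\lambda$, but never on $c$ or on the trajectory.

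\subsection{Words and formal trajectories}
We call $\R e_1$ the \emph{axis}. The \emph{slope} of a segment is the angle between its line and the axis. Let $\Sigma$ be the disc of radius $r^3$ about $e_1/2$ in the hyperplane $\{x_1=1/2\}$. Every segment that joins two of the balls, or $\Sigma$ and $\Omega_2$, has slope less than $4r$.

A reflection between two such segments is \emph{head-on} if it reverses the sign of $v\cdot e_1$, and is a \emph{deflection} otherwise. At a head-on reflection the outward normal lies within an angle $4r$ of $\pm e_1$. There are four \emph{sites} for it: the right side of $\Omega_1$, the left side of $\Omega_2$, and the left and right sides of $\Omega_0$. We denote them by $1,2,0_-,0_+$. A \emph{flight}, that is, the path between consecutive head-on reflections, is of one of three types:
\begin{itemize}
\item a \emph{direct pass} between the sites $1$ and $2$;
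\item a \emph{deflected pass} between $1$ and $2$, with one deflection at $\Omega_0$;
\item a \emph{bounce} between $1$ and $0_-$, or between $2$ and $0_+$.
\end{itemize}
The \emph{margin} of a pass of either type with endpoints $P,Q$ is
\[
m:=\dist(o,PQ)-r.
\]

\begin{lem}\label{lem:deflection}
For $P\in\Omega_1$ and $Q\in\Omega_2$ at distance $O(r^2)$ from the axis there is a point $G(P,Q,c)\in\partial\Omega_0$ with the following properties. It lies at distance $O(r^2)$ from the axis and has first derivatives $O(1)$. A path from $P$ to $Q$ with one non-tangential reflection at $\Omega_0$ exists if and only if $m>0$. In this case the reflection occurs at $G$, and its angle of incidence $\phi$ satisfies $\cos\phi=m(1+O(r))$.
\end{lem}

The proof is given in Appendix~\ref{app:deflection}.

A \emph{word} is a sequence of flight types whose sites fit together. It may be \emph{bi-infinite}, \emph{cyclic} (finite and considered up to rotation), or \emph{open}. An open word is finite, begins and ends at the site $2$, and is completed by two straight segments to prescribed points $y,y'\in\Sigma$. We write $k$ for the number of head-on vertices of a finite word. For each $k$ there are at most $3^{k+2}$ cyclic words, and at most that many open words.

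Given a word, assign to its $j$-th vertex a unit vector $\nu_j$ in the cap of angular radius $4r$ about $\pm e_1$ that belongs to its site. Let $x_j$ be the point of the corresponding ball with outward normal $\nu_j$. Join consecutive points by a segment, or through the point $G$ in the case of a deflected pass. Let $\Phi_j$ be the normalized sum of the two unit vectors that point from $x_j$ along this path.

Then $\Phi_j$ lies in the same cap as $\nu_j$. It depends only on $\nu_{j-1},\nu_j,\nu_{j+1}$, with derivatives $O(r)$, and on $c,y,y'$, with derivatives $O(1)$. So $\Phi$ is a contraction in the supremum norm. Its unique fixed point defines the \emph{formal trajectory} of the word, and it satisfies $\partial_c\nu_j=O(1)$. We call the word \emph{admissible} if all its passes have positive margin.

\begin{lem}\label{lem:formal}
\begin{enumerate}
\item[i)] Admissible cyclic words correspond bijectively to closed billiard trajectories without tangency. Admissible open words correspond bijectively to trajectories without tangency that leave $y$ to the right and reach $y'$ from the right.
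\item[ii)] If $b\in\{0,1,2\}$ is the number of bounces adjacent to a pass, then its margin satisfies
\[
m=c-\tfrac14br^2+O(r^3),\qquad\partial_cm=1+O(r).
\]
\item[iii)] If two words share a pass and $\ell$ flights on each side of it, then its two margins differ by at most $r^{\ell/2}$.
\item[iv)] If an open word begins with $\ell$ direct passes, then its first segment has slope $O(|y-e_1/2|+r^{\ell/2})$. The same holds at the other end.
\end{enumerate}
\end{lem}

\begin{proof}
i) The equation $\nu_j=\Phi_j$ is the law of reflection at $x_j$. A segment that leaves a ball in an outward direction does not meet it again. Only a direct pass can meet a third ball, and it misses $\Omega_0$ exactly when $m>0$. Deflected passes are covered by Lemma~\ref{lem:deflection}. Conversely, the normals of a billiard trajectory lie in the caps and form a fixed point of $\Phi$.

ii) Vertices at the sites $1,2$ and the points $G$ lie within $O(r^2)$ of the axis. So the segments of all passes, and the two end segments of an open word, have slope $O(r^2)$. The unit vector pointing from the site $1$ or $2$ along a bounce has transversal part $re_2+O(r^2)$. Hence, if $b_j$ bounces meet at such a vertex,
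\begin{equation}\label{eq:height}
\text{the transversal part of }\nu_j\text{ is }\tfrac12b_jr\,e_2+O(r^2).
\end{equation}
The line $PQ$ therefore crosses $\{x_1=0\}$ at $\frac14br^2e_2+O(r^3)$, which gives the formula for $m$. The gradients of $m$ satisfy
\begin{equation}\label{eq:grad}
\nabla_om=e_2+O(r),\qquad\nabla_Pm=-\tfrac12e_2+O(r),\qquad\nabla_Qm=-\tfrac12e_2+O(r).
\end{equation}
Since $\partial_cP$ and $\partial_cQ$ are $O(r)$, the formula for $\partial_cm$ follows.

iii) Wherever the two maps $\Phi_j$ agree, the difference of the two normals at $j$ is at most $Cr$ times the largest of the differences at $j-1,j,j+1$. Iterating $\ell$ times bounds the differences at the endpoints of the pass by $(Cr)^{\ell+1}$.

iv) Apply the same iteration, comparing with the normals $\pm e_1$ of the axial trajectory. These solve the equations at the first $\ell$ vertices, apart from an error $O(|y-e_1/2|)$ at the first one.
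\end{proof}

Two consequences of ii) will be used repeatedly. A pass with $b\le1$ has positive margin for all $c\in I$. A finite word that is admissible at $c$ remains so at all larger parameters in $I$.

\subsection{Expansion of the resolvent and the zeta function}
Let $w$ be an admissible finite word and $T_w$ the length of its trajectory. Every flight has length at most $2$, so $T_w\le2k$. Also $\partial_cT_w=O(k)$.

Consider the wave front emitted from the point $y$ if $w$ is open, and the unstable wave front if $w$ is cyclic. Let $a_w$ be the reciprocal of the factor by which its cross-sectional volume grows, from the first reflection to $y'$ or over one period respectively. In the cyclic case let $\mathcal A_w$ be the inverse of the Poincar\'e map on the unstable space, written in an orthonormal frame of the cross-section. Then $a_w=|\det\mathcal A_w|$. Recall that $r^{n-1}=e^{-2\chi}$.

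\begin{lem}\label{lem:weights}
For admissible words we have $a_w\le(Ce^{-2\chi})^k$ and $|\partial_ca_w|\le C_*k(Ce^{-2\chi})^k$. In the cyclic case $\|\mathcal A_w\|\le(Cr)^k$ and $\|\partial_c\mathcal A_w\|\le C_*$. If $w$ has no deflected pass, then $a_w\ge(e^{-2\chi}/C)^k$.
\end{lem}

The proof is given in Appendix~\ref{app:weights}.

For a cyclic word the Poincar\'e map is symplectic and the unstable space is Lagrangian. So the term of $w$ in $Z$ equals
\[
G_w:=T_w^\#e^{-\lambda T_w}\,a_w\det(\mathrm{id}-\mathcal A_w)^{-2}.
\]

For an open word let $v,v'$ be the initial and final velocities and $\ell_0$ the length of the first segment. Near $z_+$ write $z=(y+sv,v)$. Then $dz=ds\,dy\,dv_\perp$, where $v_\perp$ is the transversal part of $v$. For fixed $w$ and $y$ the map $y'\mapsto v_\perp$ is injective. By the definition of $a_w$ its Jacobian is
\[
J_w:=|v\cdot e_1|\,|v'\cdot e_1|\,\ell_0^{1-n}a_w.
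\]
For $f,g$ as in Theorem~\ref{thm:failure} put
\[
G_w:=e^{-\lambda T_w}J_w\int e^{\lambda s}f(y+sv,v)\,ds\int e^{-\lambda s'}g(y'+s'v',v')\,ds'.
\]
Trajectories with a tangency form a null set. Substituting $t=T_w-s+s'$ in \eqref{eq:RZ} and using Lemma~\ref{lem:formal}~i), we obtain in both cases
\begin{equation}\label{eq:expansion}
F_c(\lambda)=\sum_w\int\mathbf 1_w(c)\,G_w(c,\lambda).
\end{equation}
Here $\mathbf 1_w(c)$ is the indicator of admissibility. For the resolvent we sum over open words and integrate over $(y,y')\in\Sigma^2$. For $Z$ we sum over cyclic words and there is no integral.

If $w$ is admissible and $\re\lambda\ge-\kappa\chi$ with $0\le\kappa\le1$, then Lemma~\ref{lem:weights} gives
\begin{equation}\label{eq:Gbound}
|G_w|+|\partial_cG_w|\le C_*k^2\big(Ce^{-2(1-\kappa)\chi}\big)^k.
\end{equation}

We now fix the parameters. Put $\theta:=\log(1+\eta)/\log(4+4\eta)$ and choose $\eps>0$ such that
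\begin{equation}\label{eq:eps}
\eps<\min\big(\eta,\tfrac1{50n}\big),\qquad\eps\log\tfrac1\eps\le\tfrac1n,\qquad\theta\log\tfrac1\eps>800.
\end{equation}
Then take $r\le\eps$ so small that $e^{\eps\chi}\ge6C$ for all the constants $C$ above. By \eqref{eq:Gbound} the series \eqref{eq:expansion} converges locally uniformly on
\[
H:=\{\re\lambda>-(1-\eps/2)\chi\}.
\]
This proves part i) of Theorem~\ref{thm:failure}.

Let $c<c'$. A word that is admissible at $c$ is admissible on all of $[c,c']$. So \eqref{eq:Gbound} also gives, for $\lambda\in H$,
\begin{equation}\label{eq:difference}
|F_{c'}(\lambda)-F_c(\lambda)-N(\lambda)|\le C_*(c'-c),\qquad N(\lambda):=\sum_w\int\big(\mathbf 1_w(c')-\mathbf 1_w(c)\big)G_w(c',\lambda).
\end{equation}
For real $\lambda$ all terms of $N(\lambda)$ are non-negative.

\subsection{A Cantor set of grazing parameters}
Consider the following blocks of flights, in which all passes are direct:
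\[
\sA=(2\to1\to2),\qquad\sB=(2\to0_+\to2),\qquad\sD=(2\to1\to0_-\to1\to2).
\]
For $\omega\in\{\sA,\sB\}^\N$ form the bi-infinite word
\[
w(\omega):=\cdots\sA\,\sA\,\sA\,\sD\,\sB\,\omega_1\,\omega_2\cdots.
\]
We call the last flight of $\sD$ the \emph{marked pass}. It has $b=2$, and every other pass has $b\le1$. By Lemma~\ref{lem:formal}~ii) the marked margin has a unique zero $c(\omega)\in I$. At this parameter $w(\omega)$ describes a trapped billiard trajectory with exactly one tangency. We define
\[
E:=\{c(\omega)\,|\,\omega\in\{\sA,\sB\}^\N\}.
\]

\begin{lem}\label{lem:separation}
If $\omega$ and $\omega'$ first differ at the index $s$, then
\[
r^{3(s+1)}\le|c(\omega)-c(\omega')|\le r^{s+1}.
\]
In particular $\omega\mapsto c(\omega)$ is a homeomorphism onto $E$.
\end{lem}

\begin{proof}
Fix $c$ and number the vertices so that the marked pass runs from $x_{-1}$ to $x_0$. By uniqueness of the fixed point, both formal trajectories lie in the plane spanned by $e_1,e_2$. Let $d_j$ be the difference of the $e_2$-components of their $j$-th normals. The blocks $\omega_s$ and $\omega'_s$ start at the vertex $2s$, so \eqref{eq:height} gives $|d_{2s}|=r/2+O(r^2)$.

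For $j<2s$ the maps $\Phi_j$ agree, and the mean value theorem gives
\[
d_j=\alpha_jd_{j-1}+\beta_jd_j+\gamma_jd_{j+1},\qquad|\alpha_j|,|\beta_j|\le Cr,\quad r/C\le\gamma_j\le Cr.
\]
The lower bound holds because all flights are straight. Indeed, raising the $e_2$-component of $\nu_{j+1}$ moves $x_{j+1}$ with velocity $r(e_2+O(r))$. This raises the $e_2$-component of $\Phi_j$ at the rate $(1+O(r))\,r/(2|x_{j+1}-x_j|)$.

Taking suprema gives $\sup_{i\le j}|d_i|\le Cr|d_{j+1}|$ for $j<2s$. Inserting this in the equation gives $|d_j|\ge(r/C)|d_{j+1}|$. Hence
\[
(r/C)^{2s+1}\le|d_0|\le(Cr)^{2s+1},\qquad|d_{-1}|\le Cr|d_0|.
\]
By \eqref{eq:grad} the two marked margins differ by $\frac r2|d_0|(1+O(r))$. Since $\partial_cm=1+O(r)$, the claim follows for small $r$.
\end{proof}

\section{Failure of meromorphic continuation}\label{sec:failure}

Fix $F_c$ as in Theorem~\ref{thm:failure}. Put
\[
\lambda_0:=-(1-\eps)\chi,\qquad D_0:=\{|\lambda|\le\chi/4\}.
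\]
Both are contained in $H\cap\mathbb D$.

\subsection{Comparison of nearby parameters}

\begin{prop}\label{prop:pairs}
Let $X\subset E$ be dense in some non-empty open subset of $E$. For every large integer $p$ there are $c<c'$ in $X$ such that, with $L:=\lfloor\frac12\eps p\log\frac1\eps\rfloor$,
\begin{align}
|F_{c'}(\lambda_0)-F_c(\lambda_0)|&\ge C_*^{-1}e^{-400\eps\chi p},\label{eq:lower}\\
\sup_{D_0}|F_{c'}-F_c|&\le C_*e^{-\chi L}.\label{eq:upper}
\end{align}
Here $C_*$ may depend on $X$ but not on $p$.
\end{prop}

\begin{proof}
There is a finite sequence $\pi$ of letters $\sA,\sB$, of length $p_0$ say, such that $X$ is dense in the set of all $c(\omega)$ with $\omega$ beginning with $\pi$.

\emph{Step 1: choice of an interval.} Let $j=\lfloor\eps p\rfloor$. There are $\binom pj\ge\eps^{-j}$ sequences $\sigma\in\{\sA,\sB\}^p$ with exactly $j$ letters $\sB$. For each of them put $\tau=\pi\sigma\sA^{3p}$, which has length $q=p_0+4p$. Let $I_\sigma$ be the convex hull of the $c(\omega)$ with $\omega$ beginning with $\tau$.

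By Lemma~\ref{lem:separation}, $I_\sigma$ has length at most $r^{4p}$, while parameters $c(\omega)$ belonging to different $\sigma$ are at least $r^{3(p_0+p+1)}$ apart. So the intervals $I_\sigma$ are disjoint for large $p$.

Each cyclic word changes its admissibility at no more than one parameter. There are at most $3^{L+3}$ cyclic words with $k\le L$. Since $\log3<2$, this number is less than $\eps^{-j}$ for large $p$. We can therefore fix $\sigma$ such that \emph{no cyclic word with $k\le L$ changes its admissibility on $I_\sigma$}.

\emph{Step 2: choice of $c$ and $c'$.} The parameters of the three sequences $\tau\sA^\infty$, $\tau\sB\sA^\infty$ and $\tau\sA\sB\sA^\infty$ are at least $2\delta:=r^{3(q+3)}$ apart. Let $\omega$ be the sequence with the middle parameter. By density there are $c,c'\in X\cap I_\sigma$ with
\[
c\le c(\omega)-\delta,\qquad c'\ge c(\omega)+\delta,\qquad h:=c'-c\le r^{4p}=e^{-8\chi p/(n-1)}.
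\]

\emph{Step 3: the lower bound.} Consider
\[
w_*:=\sA^{4q}\,\sD\,\sB\,\omega_1\cdots\omega_{4q}
\]
as a cyclic word in the case of $Z$, and as an open word in the case of the resolvent. All its passes except the marked one have $b\le1$. By Lemma~\ref{lem:formal}~iii), its marked margin differs from that of $w(\omega)$ by at most $r^{4q}<\delta/4$. The latter margin is at most $-\delta/2$ at $c$ and at least $\delta/2$ at $c'$. Thus $\mathbf 1_{w_*}(c)=0$ and $\mathbf 1_{w_*}(c')=1$, for all $y,y'$ in the open case.

The word $w_*$ has $k\le64p+C_*$ vertices, no deflected pass, and at most $2\eps p+C_*$ bounces. A direct pass has length at least $2-2r$. Moreover $w_*$ begins and ends with more than $p$ direct passes. In the open case, Lemma~\ref{lem:formal}~iv) therefore shows that the two integrals in $G_{w_*}$ are bounded below for $y,y'$ in a neighborhood of $e_1/2$ that does not depend on $p$. Using Lemma~\ref{lem:weights}, $r\le\eps$ and $C\le e^{2\eps\chi}$, we get
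\begin{align*}
\int G_{w_*}(c',\lambda_0)&\ge C_*^{-1}\big(e^{-2\chi}/C\big)^k\exp\big((1-\eps)\chi(2-2r)(k-2\eps p)\big)\\
&\ge C_*^{-1}e^{-6\eps\chi k-4\eps\chi p}\ge C_*^{-1}e^{-400\eps\chi p}.
\end{align*}
All terms of $N(\lambda_0)$ are non-negative, so $N(\lambda_0)$ satisfies the same bound. Since $400\eps<8/(n-1)$ by \eqref{eq:eps}, the error $C_*h$ in \eqref{eq:difference} is of smaller order. This proves \eqref{eq:lower}.

\emph{Step 4: the upper bound.} Let $\lambda\in D_0$. By \eqref{eq:eps} we have $h\le e^{-2\chi L}$, so it suffices to bound $N(\lambda)$. By \eqref{eq:Gbound} with $\kappa=1/4$, the words with $k>L$ contribute at most
\[
C_*\sum_{k>L}3^kk^2\big(Ce^{-3\chi/2}\big)^k\le C_*e^{-\chi L}.
\]
Cyclic words with $k\le L$ contribute nothing, by Step 1.

It remains to treat open words with $k\le L$. If such a word is admissible at $c'$ but not at $c$, then one of its passes has margin in $(0,2h]$ at $c'$. One of its segments then lies on a line whose distance from $o$ is $r+O(h)$. For a deflected pass this distance is $r\sin\phi$, and the claim follows from Lemma~\ref{lem:deflection}.

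These oriented lines have measure $O(h)$ for the invariant measure on lines, which equals $dy\,dv_\perp$ on the lines through $\Sigma$. Fix $i\le2L$ and the ball at which the $i$-th reflection occurs. The map from $(y,v_\perp)$ to the line following this reflection is injective and preserves the measure. So the initial data in question have measure $O(Lh)$, and each of them belongs to at most $L$ of the words. Hence
\[
\sum_{w:\,k\le L}\int\big(\mathbf 1_w(c')-\mathbf 1_w(c)\big)J_w\le CL^2h.
\]
For these words $|G_w|\le C_*e^{\chi L/2}J_w$. Their total contribution is thus at most $C_*L^2e^{-3\chi L/2}\le C_*e^{-\chi L}$, which proves \eqref{eq:upper}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:failure} and Corollary~\ref{cor:failure}}
Let $\mathcal W$ be the countable family of domains $W\supset D_0\cup\{\lambda_0\}$ with the following two properties. First, $W$ is a component of the interior of a finite union of closed dyadic squares. Second, the harmonic measure of $\partial D_0$ in $W\setminus D_0$, seen from $\lambda_0$, exceeds $\theta$. The next lemma is proved in Appendix~\ref{app:harmonic}.

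\begin{lem}\label{lem:harmonic}
Let $S\subset\mathbb D\setminus H$ be polar and relatively closed in $\mathbb D$. Then some $W\in\mathcal W$ has compact closure in $\mathbb D\setminus S$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:failure} ii)]
For $W\in\mathcal W$ and $\mu\in\N$ let $E_{W,\mu}$ be the set of $c\in E$ for which some holomorphic function on $W$, bounded by $\mu$, agrees with $F_c$ on $D_0\cup\{\lambda_0\}$.

Suppose that $F_c$ continues holomorphically to $\mathbb D\setminus S$ with $S$ relatively closed and polar. This includes the case of a meromorphic continuation to $\mathbb D$. A closed polar set does not disconnect a domain, so the continuation agrees with $F_c$ on $(\mathbb D\cap H)\setminus S$. We may therefore assume $S\cap H=\emptyset$. By Lemma~\ref{lem:harmonic}, $c$ then lies in one of the countably many sets $E_{W,\mu}$.

It remains to show that each $E_{W,\mu}$ is nowhere dense in $E$. If it is not, apply Proposition~\ref{prop:pairs} with $X=E_{W,\mu}$. The difference of the two continuations is bounded by $2\mu$ on $W$. The two-constants theorem \cite[Theorem 4.3.7]{Ran} gives, for large $p$,
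\[
C_*^{-1}e^{-400\eps\chi p}\le|F_{c'}(\lambda_0)-F_c(\lambda_0)|\le(2\mu)^{1-\theta}\big(C_*e^{-\chi L}\big)^\theta.
\]
Letting $p\to\infty$ yields $400\ge\frac\theta2\log\frac1\eps$. This contradicts \eqref{eq:eps}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:failure}]
Choose pairs $(f_i,g_i)$, $i\in\N$, as in Theorem~\ref{thm:failure}, with supports shrinking to $z_+$ and $z_-$. By Baire's theorem some $c\in E$ satisfies ii) for $Z$ and for all these pairs simultaneously. Let $U$ be an open neighborhood of $K$. Since $z_\pm\in K$, Lemma~\ref{lem:return} gives $\langle\Res_U(\lambda)f_i,g_i\rangle=\langle\Res(\lambda)f_i,g_i\rangle$ for large $i$.
\end{proof}

\begin{remark}\label{rem:open}
Within the family \eqref{eq:balls} the failure is exceptional. A trapped tangency is a direct pass of margin zero in a bi-infinite word. By Lemma~\ref{lem:formal}, the parameters at which one occurs are covered, for every $\ell$, by $O(9^\ell)$ intervals of length $2r^{\ell/2}$. So the no-grazing condition holds for almost every $c\in I$. We have not decided whether the continuation typically fails for configurations that violate this condition robustly, nor whether the singularities in Theorem~\ref{thm:failure} fill a vertical line. We also do not know whether Theorem~\ref{thm:global} holds without the restriction to one tangency. Two tangencies create corners in the singular support, and Proposition~\ref{prop:pairing} need not apply to these.
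\end{remark}

\appendix
\section{Technical proofs}

\subsection{Proof of Lemma~\ref{lem:hartogs}}\label{app:hartogs}
After multiplying by a cutoff in a chart we may work on a torus. Away from the poles the Fourier coefficients $\hat k_\lambda(\nu)$ are holomorphic in $\lambda$. By the Banach--Steinhaus theorem they are bounded by a fixed power of $2+|\nu|$, locally uniformly in $\lambda$. So the subharmonic functions
\[
\lambda\mapsto\log|\hat k_\lambda(\nu)|/\log(2+|\nu|)
\]
are locally uniformly bounded above. They tend to $-\infty$ pointwise as $|\nu|\to\infty$, because $k_\lambda$ is smooth. By Hartogs' lemma \cite[Theorem 1.6.13]{Hor2} the convergence is locally uniform. Hence $k_\lambda$ is holomorphic in $C^\infty$ away from the poles. Near a pole $\lambda_1$ of order $J$, apply Cauchy's formula to $(\lambda-\lambda_1)^Jk_\lambda$.\qed

\subsection{Proof of Lemma~\ref{lem:deflection}}\label{app:deflection}
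Note that $m=O(r^2)$. Let $\mathbf t$ be the direction from $P$ to $Q$, and let $\mathbf n\perp\mathbf t$ be the unit vector pointing from the line $PQ$ to $o$. For $|\beta|\le10r$ put
\[
G_\beta:=o+r(\sin\beta\,\mathbf t-\cos\beta\,\mathbf n).
\]
Its signed height above $PQ$ is $\zeta=m+O(r\beta^2)$. The signed angles that $PG_\beta$ and $G_\beta Q$ make with $\mathbf t$ are $\alpha=\zeta(1+O(r))$ and $\alpha'=-\zeta(1+O(r))$. Both are $O(r^2)$ and have $\beta$-derivative $O(r)$.

So the equation $2\beta=\alpha+\alpha'$ has a unique solution $\beta$, whose derivatives with respect to $P,Q,c$ are $O(1)$. We set $G:=G_\beta$. Since $\beta=O(\zeta)$, we get $\zeta=m(1+O(r))$. In particular $G$ lies within $O(r^2)$ of the axis. The derivatives of $\mathbf t$ and $\mathbf n$ are $O(1/r)$, so those of $G$ are $O(1)$.

The unit vectors pointing from $G$ to $P$ and to $Q$ have the sum
\[
2\sin\tfrac{\alpha-\alpha'}2\,(\sin\beta\,\mathbf t-\cos\beta\,\mathbf n).
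\]
This is a positive multiple of the outward normal at $G$ exactly when $m>0$. In that case $\cos\phi=\sin\frac{\alpha-\alpha'}2=m(1+O(r))$.

Conversely, any reflection at $\Omega_0$ between $P$ and $Q$ takes place in the plane through $P,Q,o$. If $\alpha,\alpha'$ are the angles of its two segments and $2\beta=\alpha+\alpha'$, then $|\beta|\le10r$. The same formula shows that its outward normal is $\pm(\sin\beta\,\mathbf t-\cos\beta\,\mathbf n)$, with the sign of $\alpha-\alpha'$. The minus sign would give the reflection point a positive height, and this would force $\alpha>0>\alpha'$. So the sign is plus, and the point is $G$.\qed

\subsection{Proof of Lemma~\ref{lem:weights}}\label{app:weights}
Number all reflections, including the deflections, by $i$. Let $\ell_i\in[1/3,2]$ be the length of the segment following the $i$-th one. Let $\rho_i$ be the inverse curvature operator of the front at the start of that segment. We write all operators in orthonormal frames of $v^\perp$ that depend smoothly on the velocity $v$. The mirror equation for a ball reads
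\[
\rho_i^{-1}=R_i(\rho_{i-1}+\ell_{i-1})^{-1}R_i^{-1}+\frac2r\Big(\cos\phi_i\,\mathrm{id}+\frac{\nu_\perp\nu_\perp^t}{\cos\phi_i}\Big).
\]
Here $R_i$ is orthogonal and $\nu_\perp$ is the projection of the normal to $v^\perp$. For an open word $\rho_0=0$. For a cyclic word we take the positive periodic solution.

Along the $i$-th segment the cross-section of the front is expanded by the inverse of $A_i:=\rho_i(\rho_i+\ell_i)^{-1}$. Hence $a_w=\prod_i\det A_i$, and $\mathcal A_w$ is a product of the $A_i$ and of orthogonal maps. At a head-on reflection $\cos\phi_i=1+O(r^2)$, so $\rho_i$ and $A_i$ lie between $r/C$ and $Cr$. At a deflection $0<\rho_i\le C$ and $0<A_i\le1$. This proves the bounds on $a_w$ and $\mathcal A_w$.

The differential of the map $\rho_{i-1}\mapsto\rho_i$ is $\delta\mapsto Y\delta Y^t$ with $Y=\rho_iR_i(\rho_{i-1}+\ell_{i-1})^{-1}$. Its norm is $O(r^2)$ at a head-on reflection and $O(1)$ at a deflection. Two deflections are never consecutive, so the recursion is a contraction from one head-on reflection to the next.

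For fixed $\rho_{i-1}$, the derivative of $\rho_i$ in $c$ is bounded by $C_*$. This is clear at a head-on reflection. At a deflection put $B:=R_i(\rho_{i-1}+\ell_{i-1})^{-1}R_i^{-1}+\frac2r\cos\phi_i\,\mathrm{id}$, which lies between $1/C$ and $C$. Then
\[
\rho_i=B^{-1}-\frac{B^{-1}\nu_\perp\nu_\perp^tB^{-1}}{\frac r2\cos\phi_i+\nu_\perp^tB^{-1}\nu_\perp}.
\]
Since $|\nu_\perp|$ is close to $1$, the denominator is bounded below even as $\cos\phi_i\to0$. So the bound holds here too.

By the contraction property $\|\partial_c\rho_i\|\le C_*$, and thus $\|\partial_cA_i\|\le C_*$, for all $i$. The bounds on $\partial_ca_w$ and $\partial_c\mathcal A_w$ now follow from the product rule, as there are at most $2k$ reflections.\qed

\subsection{Proof of Lemma~\ref{lem:harmonic}}\label{app:harmonic}
Let $W_i$ be the component containing $0$ of the interior of the union of all closed dyadic squares of side $2^{-i}$ contained in $\mathbb D\setminus S$. The $W_i$ have compact closure in the connected set $\mathbb D\setminus S$, and they increase to it.

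For large $i$ let $h_i$ be the harmonic measure of $\partial D_0$ in $W_i\setminus D_0$. The $h_i$ increase to a harmonic function $h_\infty$ on $\mathbb D\setminus(D_0\cup S)$. It takes values in $[0,1]$ and tends to $1$ at $\partial D_0$. Since $S$ is polar, the extended maximum principle \cite[Theorem 3.6.9]{Ran} gives
\[
h_\infty(\lambda)\ge\frac{\log\big((1+\eta)\chi/|\lambda|\big)}{\log(4+4\eta)}.
\]
As $|\lambda_0|<\chi$, we obtain $h_\infty(\lambda_0)>\theta$. Hence $W_i\in\mathcal W$ for large $i$.\qed

\end{document}
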